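# Brownian polymers with long-range repulsion: all dimensions, second-order asymptotics and the critical exponent

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $B$ be a Brownian motion in $\mathbb R^d$ and let $f:\mathbb R^d\to\mathbb R^d$ be Lipschitz. The Brownian polymer of Durrett and Rogers [2] is the unique strong solution of
$$X_t=B_t+\int_0^t b_s\,ds,\qquad b_t=\int_0^t f(X_t-X_s)\,ds .$$
Put $f_\beta(x)=x/(1+|x|^{1+\beta})$. For $|\beta|<1$ define $\alpha$, $c_0$ and $\chi$ by
$$\alpha=\frac2{1+\beta},\qquad \alpha c_0^{1+\beta}=\int_0^1\frac{du}{(1-u^\alpha)^\beta},\qquad \chi=\max\Big(\frac12,\frac{5-3\alpha}2\Big)<1 .$$

### Previous results

Durrett and Rogers [2] considered $d=1$ and bounded, eventually decreasing $f$ with $f(x)\sim x^{-\beta}$ at $+\infty$, where $0<\beta<1$. They proved $\limsup X_t/t^\alpha\le c_0$, with convergence if $f\ge0$ and $f(0)>0$. Mountford and Tarrès [4] proved their conjecture for a repelling kernel:

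> If $d=1$, $f=f_\beta$ and $0<\beta<1$, then $X_t/t^\alpha$ converges to $c_0$ or to $-c_0$, each with probability $1/2$.

Their proof is one-dimensional and uses the explicit form of $f_\beta$. To my knowledge it remains the best result for such kernels. Later work such as [3, 5] concerns integrable potentials of positive type and a stationary random initial environment. Comets, Menshikov, Volkov and Wade [1] found a limiting direction for a different model, a walk repelled by its centre of mass. They noted that they knew of no result on asymptotic directions for self-interacting diffusions.

### New results

We use three hypotheses.

**(H1)** $f$ is $L$-Lipschitz and $f(x)=w(x)x$ with $0\le w\le L$.

**(H2)** $w(x)>0$ for $x\neq0$, and near the origin $f$ is the gradient of a subharmonic function.

**(H3)** $w(x)\sim h(x/|x|)\varphi(|x|)$ as $|x|\to\infty$. Here $h$ is positive and continuous on the unit sphere, and $\varphi$ is regularly varying of index $-(1+\beta)<0$.

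The local condition in (H2) holds if $d=1$ and $f$ is nondecreasing near $0$. It also holds if $w$ is radial and $|f(x)|$ is nondecreasing in $|x|$ near $0$. So $f_\beta$ satisfies (H1)–(H3) in every dimension, for every $\beta>-1$.

Replacing $\varphi$ by an equivalent function, we take it positive, continuous and strictly decreasing on $[0,\infty)$. For large $t$ define $a(t)$ by $t^2\varphi(a(t))=1$. Then $a$ is regularly varying of index $2/(1+\beta)$.

**Theorem 1 (all dimensions, general kernels).** Let $d\ge1$ and assume (H1)–(H3) with $-1<\beta<1$. There is a random unit vector $\Theta$ such that almost surely
$$\lim_{t\to\infty}\frac{X_t}{a(t)}=\lim_{t\to\infty}\frac{t\,b_t}{\alpha\, a(t)}=c_0\,h(\Theta)^{1/(1+\beta)}\,\Theta ,$$
and $\operatorname{dist}(X_t,\mathbb R\Theta)=O(t^{\chi+\epsilon})$ for every $\epsilon>0$. If $w$ is radial, $\Theta$ is uniform on the sphere. In particular, $X_t/t^\alpha\to c_0\Theta$ for $f=f_\beta$ in every dimension.

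The next theorem is new even in the setting of [4]. For $0<\beta<1$ and $\operatorname{Re}p>0$ let
$$D(p)=p+\frac{\beta}{c_0^{1+\beta}}\int_0^1\frac{1-u^p}{(1-u^\alpha)^{1+\beta}}\,du,\qquad \kappa=\frac1{\alpha c_0}\int_0^\infty\frac{dr}{r^\beta(1+r^{1+\beta})},\qquad c_1=\frac{\kappa}{D(2-\alpha)} .$$

**Theorem 2 (second order, with a transition at $\beta=1/3$).** Let $d\ge1$ and $f=f_\beta$.

(a) If $1/3<\beta<1$, then almost surely
$$X_t=(c_0t^\alpha-c_1t^{2-\alpha})\,\Theta+o(t^{2-\alpha}).$$

(b) If $0<\beta\le1/3$, then almost surely $X_t=c_0t^\alpha\Theta+O(t^{1/2+\epsilon})$ for every $\epsilon>0$, and
$$\frac{|X_t|-c_0t^\alpha+c_1t^{2-\alpha}}{\sqrt t}\Longrightarrow\mathcal N(0,\sigma^2),\qquad \sigma^2=\frac1{2\pi}\int_{\mathbb R}\frac{d\omega}{|D(\frac12+i\omega)|^2}\in(0,\infty).$$

**Theorem 3 (the critical exponent and beyond).** Assume (H1) and (H2).

(a) If $d=1$ and $xf(x)\to\ell_\pm\in(0,\infty)$ as $x\to\pm\infty$, then $X_t/(t\sqrt{\log t})$ converges almost surely to $\sqrt{\ell_+}$ or to $-\sqrt{\ell_-}$. For odd $f$, such as $f_1$, each limit has probability $1/2$.

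(b) If $d\geq 1$ and (H3) holds with $\beta\ge1$, then almost surely
$$\frac1\beta\le\limsup_{t\to\infty}\frac{\log|X_t|}{\log t}\le1.$$

**Theorem 4 (no confinement).** Under (H1) and (H2) alone, $X$ is almost surely unbounded, in every dimension.

We do not determine the exact asymptotics for $\beta=1$, $d\ge2$, or for $\beta>1$.

Two ideas come from [4]: proving unboundedness first, and turning an upper bound on the growth into a lower bound on the drift. The exponent $\alpha$ and the constant $c_0$ come from [2]. No result of either paper is used in the proofs.

## 2. Preliminaries

Constants $c,C>0$, and the meaning of "large", may depend on the sample path. Put
$$Z=X-B,\quad R_t=|X_t|,\quad R_t^*=\max_{s\le t}R_s,\quad T_r=\inf\{t:R_t=r\},\quad \nu_t=X_t/R_t,$$
with $\nu_t$ a fixed unit vector when $X_t=0$. The path $Z$ is $C^1$, with $Z'=b$. The process $W_t=\int_0^t\nu_s\cdot dB_s$ is a Brownian motion. By convexity of the norm,
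$$R_t-W_t-\int_0^t\nu_s\cdot b_s\,ds\quad\text{is nondecreasing.}\tag{1}$$

We use the standard almost sure modulus of continuity
$$|B_t-B_s|\le C\sqrt{(t-s)\log\big(2+t+(t-s)^{-1}\big)},\qquad 0\le s<t.\tag{2}$$
For fixed $p>0$, large $T$ and $0\le s\le t\le T$, it gives
$$|B_t-B_s|\le C\sqrt{(t-s+T^{-p})\log T}\le 1+C'(t-s)\log T.\tag{3}$$
The same bounds hold for $W$.

Hypotheses (H1) and (H3) imply $w(x)\le C\varphi(1+|x|)$. If $|\beta|<1$, fix $\beta'\in(\max(\beta,0),1)$. Potter's bounds then give, for every $C_1$,
$$|f(x)|\le C\,r\varphi(r)\Big(\frac r{1+|x|}\Big)^{\beta'}\qquad(r\ge1,\ |x|\le C_1r).\tag{4}$$

**Lemma 5.** If $|\beta|<1$ and $0\le w(x)\le C\varphi(1+|x|)$, then almost surely $R_T^*\le Ca(T)$ for large $T$.

*Proof.* Let $T$ be large and suppose $r:=R^*_T\ge a(T)$. Then $\max_{s\le T}|Z_s|\ge3r/4$. Put $p=r/(2T)$. The function $|Z_s|-ps$ attains its maximum over $[0,T]$ at some $t>0$. Hence $|b_t|\ge p$, and $|Z_t-Z_s|\ge p(t-s)$ for $s\le t$.

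Since $p/\log T$ is large, (3) gives $1+|X_t-X_s|\ge p(t-s)/2$. By (4),
$$\frac r{2T}\le|b_t|\le Cr\varphi(r)\int_0^T(4T/u)^{\beta'}du\le CTr\varphi(r).$$
Thus $\varphi(r)\ge c\,\varphi(a(T))$, which implies $r\le Ca(T)$. ∎

## 3. Proof of Theorem 4

**Step 1: a bounded path almost surely converges.** Fix an integer $m\geq1$ and let $E=\{\sup_t|X_t|<m\}$. Fix a unit vector $e$ and put $Y=e\cdot X$. Define
$$k(u)=Lu\quad(u\le0),\qquad k(u)=u\min_{u\le|x|\le2m}w(x)\quad(0<u\le2m),$$
and $k(u)=k(2m)$ for $u>2m$. Then $k$ is nondecreasing and positive on $(0,\infty)$, and $e\cdot f(x)\ge k(e\cdot x)$ for $|x|\le2m$.

Fix a rational $y\in[-m,m]$, and set $K=2mL$ and
$$F_t(y)=\int_0^tk(y-Y_s)\,ds,\qquad A_t=\int_0^t1_{\{Y_s>y\}}ds,\qquad M_t=\int_0^t1_{\{Y_s>y\}}\,e\cdot dB_s .$$
On $E$, if $t\ge n\geq0$ and $Y_t>y$, then
$$e\cdot b_t\ge F_t(y)\ge F_n(y)-K(A_t-A_n).\tag{5}$$
By Tanaka's formula, $(Y_t-y)^+-M_t-\int_0^te\cdot b_s\,dA_s$ is nondecreasing.

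On $E\cap\{A_\infty<\infty\}$ the martingale $M$ converges. By (5) with $n=0$, the process $(Y_t-y)^+-M_t+KA_\infty A_t$ is nondecreasing and bounded. So $(Y_t-y)^+$ converges, and its limit is $0$ because $A_\infty<\infty$. Consequently
$$E\cap\{\limsup Y_t>y\}\subset G:=E\cap\{A_\infty=\infty\}\quad\text{a.s.}$$

On $G\cap\{F_n(y)\ge0\}$, consider the first time $t$ with $A_t-A_n=1$. Tanaka's formula and (5) give $M_t-M_n\le2m+K$. By the Dambis–Dubins–Schwarz theorem,
$$\mathbb P(G\mid\mathcal F_n)\le\mathbb P(\mathcal N(0,1)\le2m+K)<1\quad\text{on }\{F_n(y)\ge0\}.$$
By Lévy's zero–one law, almost surely on $G$ we have $F_n(y)<0$ for all large integers $n$.

Work on $E$, and let $\bar y=\limsup Y_t$ and $\delta>0$. For rational $y<\bar y$ close to $\bar y$ and large $n$,
$$0>\frac{F_n(y)}n\ge\frac{k(\delta)}n\,\big|\{s\le n:Y_s\le\bar y-2\delta\}\big|-L(\bar y-y)-o(1).$$
Let $n\to\infty$ and then $y\uparrow\bar y$. The fraction of time spent below $\limsup Y_t-2\delta$ tends to $0$. Applying this to $-e$, so does the fraction spent above $\liminf Y_t+2\delta$. Since $\delta$ is arbitrary, $Y$ converges. Taking for $e$ the coordinate vectors, $X$ converges almost surely on $E$.

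**Step 2: convergence has probability zero.** Let $f=\nabla V$ on $\{|x|<3r_0\}$, with $V$ subharmonic and $V(0)=0$. For an integer $n$ put
$$\tau_n=\inf\{t\ge n:|X_t-X_n|=r_0\},\qquad p_t=\int_n^tf(X_t-X_s)\,ds .$$
Then
$$\int_n^tV(X_t-X_s)\,ds\ge\int_n^tp_s\cdot dX_s\qquad(n\le t<\tau_n).\tag{6}$$
Indeed, for smooth $V$, Itô's formula shows that the difference of the two sides is $\frac12\int_n^t\int_n^r\Delta V(X_r-X_s)\,ds\,dr\ge0$. Mollification preserves subharmonicity and approximates $V$ locally in $C^1$, so (6) holds in general.

If $X$ converges, then $\tau_n=\infty$ for some $n$. For this $n$ the left side of (6) is $O(t)$, and $b_t-p_t$ is bounded. With $Q_t=\int_n^t|p_s|^2ds$, the right side is at least $Q_t-C\sqrt{tQ_t}-o(Q_t)-O(1)$. Hence $Q_t=O(t)$, and so $\int_0^t|b_s|^2ds\le Ct$ for large $t$.

For $z\in\mathbb Q^d$, Itô's formula gives
$$|X_t-z|^2=|z|^2+2\int_0^t(X_s-z)\cdot dB_s+2\int_0^t(X_s-z)\cdot b_s\,ds+td .$$
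Divide by $t$ and use Cauchy–Schwarz. This yields $d\le2\sqrt C\,|X_\infty-z|$, which is false for $z$ close to $X_\infty$. ∎

## 4. An escape lemma

Define the outward part of the drift by
$$P_t=\int_0^t\big(\nu_t\cdot f(X_t-X_s)\big)^+ds .$$
Under (H3), keeping only the times $s\le T_{R_t/2}$ gives
$$P_t\ge c\,R_t\,\varphi(R_t)\,T_{R_t/2}\qquad\text{whenever $R_t$ is large.}\tag{7}$$
The next lemma shows that a large outward part eventually dominates the inward part. We use it with one of two choices:

- **(I)** $\Lambda(r)=(\log r)^2$ and $H(r)=1$;
- **(II)** $\Lambda(r)=(\log r)^{2/5}$ and $H(r)=(\log r)^{2/3}$, provided $f$ is bounded.

In both cases $H/\Lambda^2\to0$ and $\sum_ne^{-\Lambda(n)H(n)/2}<\infty$.

**Lemma 6.** Under (H1), the following holds almost surely. Suppose $X$ is unbounded, and $P_t\ge\Lambda(R_t)$ whenever $R_t$ is large and $R_t\ge R_t^*/2$. Then $R_t/t\to\infty$, and for all large $t$,
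$$R_t\ge R_t^*-2H(R_t^*),\qquad \nu_t\cdot b_t\ge P_t/2 .$$

*Proof.* For an integer $n$ write $\Lambda=\Lambda(n)$, $H=H(n)$ and
$$A_t=\int_0^t1_{\{R_s>n\}}ds,\qquad M_t=\int_0^t1_{\{R_s>n\}}dW_s.$$
For a stopping time $S$, the exponential martingale inequality shows that the statement
$$M_t-M_S>-H-\tfrac\Lambda4(A_t-A_S)\quad\text{for all finite }t\ge S\tag{8}$$
fails with probability at most $e^{-\Lambda H/2}$. By Borel–Cantelli, almost surely (8) holds for all large $n$, both with $S=0$ and with $S=T_{n+H}$. The rest of the argument is pathwise.

Let $n$ be large, $t\le T_{n+2H}$ and $R_t>n$. Then $P_t\ge\Lambda$. Also
$$\nu_t\cdot f(X_t-X_s)=w(X_t-X_s)(R_t-\nu_t\cdot X_s)\ge-L(R_s-R_t)^+ .$$
So only times $s$ with $R_s>n$ contribute negatively, and
$$\nu_t\cdot b_t\ge P_t-KA_t,\tag{9}$$
where $K=2L$ in case (I) and $K=\|f\|_\infty$ in case (II).

As long as $t\le T_{n+2H}$ and $KA_t\le\Lambda/2$, Tanaka's formula with (1), (8) and (9) gives
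$$2H\ge(R_t-n)^+\ge M_t+\tfrac\Lambda2A_t>-H+\tfrac\Lambda4A_t .$$
Thus $KA_t\le12KH/\Lambda<\Lambda/2$. By continuity, $KA_t<\Lambda/2$ up to time $T_{n+2H}$.

For $S=T_{n+H}\le t\le T_{n+2H}$ we now get
$$(R_t-n)^+\ge H+M_t-M_S+\tfrac\Lambda2(A_t-A_S)>0 .$$
On this time interval, therefore, $R_t>n\ge R_t^*-2H$, and (9) gives $\nu_t\cdot b_t\ge P_t/2$. These intervals cover all large times, because $n+1+H(n+1)\le n+2H(n)$ for large $n$.

Finally, $\nu_t\cdot b_t\to\infty$, so (1) gives $R_t/t\to\infty$. ∎

## 5. Proof of Theorem 1

By Theorem 4, $X$ is unbounded. Write $v(t)=a(t)/t$, which is regularly varying of index $\alpha-1>0$.

### Step 1: orders of magnitude

Lemma 5 gives $T_{r/2}\ge c\varphi(r)^{-1/2}$ for large $r$. By (7), $P_t\ge c\,\psi(R_t)$ whenever $R_t$ is large, where $\psi(r)=r\varphi(r)^{1/2}$ has index $(1-\beta)/2\in(0,1)$. Lemma 6 with choice (I) gives, for large $t$,
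$$R_t\ge R_t^*-2,\qquad \nu_t\cdot b_t\ge c\,\psi(R_t).$$

Let $Q_t=\int_0^t\nu_s\cdot b_s\,ds$. Then $Q_t/t\to\infty$, so $R_t\ge Q_t/2$ for large $t$ by (1). Hence $Q_t'\ge c\,\psi(Q_t)$. By Karamata's theorem,
$$ct\le\int_1^{Q_t}\frac{dr}{\psi(r)}\le C\varphi(Q_t)^{-1/2}.$$
Thus $Q_t\ge ca(t)$. Since $\psi(a(t))=v(t)$, we have
$$ca(t)\le R_t\le R_t^*\le Ca(t),\qquad \nu_t\cdot b_t\ge cv(t).$$

It follows that, for large $t$,
$$1+|X_t-X_s|\ge1+R_t-R_s\ge c\,v(t)(t-s)\qquad(0\le s\le t).\tag{10}$$
For $s\ge t/2$ this comes from (1) and from (3) applied to $W$. For $s<t/2$, use also $R_s\le R_{t/2}+2$.

By (4) with $r=a(t)$,
$$|f(X_t-X_{ut})|\le C\,\frac{v(t)}t\,(1-u)^{-\beta'}\qquad(0\le u<1).\tag{11}$$
In particular $|b_t|\le Cv(t)$.

Put $\rho_t=|Z_t|$ and $\theta_t=Z_t/\rho_t$. Since $|B_t|=o(R_t)$, we have $\theta_t-\nu_t\to0$. Therefore
$$\rho_t\asymp a(t),\qquad \rho_t'=\theta_t\cdot b_t\asymp v(t).$$

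### Step 2: the effect of the noise

Write $w_{t,s}=w(X_t-X_s)$. Then
$$Z_t'=\int_0^tw_{t,s}(Z_t-Z_s)\,ds+N_t,\qquad N_t=\int_0^tw_{t,s}(B_t-B_s)\,ds.\tag{12}$$
By (10), $w_{t,s}\le C\varphi(v(t)(t-s))$. By (3) with $p=\alpha$,
$$\int_0^t\varphi\big(v(t)(t-s)\big)|B_t-B_s|\,ds\le\frac{C\sqrt{\log t}}{v(t)^{3/2}}\int_0^{a(t)}\varphi(r)\sqrt{1+r}\,dr\le t^{\chi-1+o(1)}.\tag{13}$$
The last step uses $-\frac32(\alpha-1)+\alpha(\frac12-\beta)^+=\chi-1$. Thus $|N_t|\le t^{\chi-1+o(1)}$.

### Step 3: the direction converges

Fix $0<\gamma<1-\chi/\alpha$. We show that, for suitable $t_0$ and $K$,
$$|\theta'_t|<K\gamma\rho_t^{-\gamma-1}\rho_t'\qquad(t\ge t_0).\tag{14}$$
The point is that this inequality is preserved by (12), because the weights $w_{t,s}$ are nonnegative.

Choose $t_0$ so that $\rho'>0$ on $[t_0,\infty)$ and $\rho_{t_0}=\max_{s\le t_0}\rho_s\ge1$. For $t\ge t_0$ and $s\le t$, put $q_s=\rho_s/\rho_t\in[0,1]$. The function
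$$\Phi(q)=\gamma(1-q)-(q^{1-\gamma}-q)$$
is strictly decreasing on $[0,1]$, with $\Phi(1)=0$.

For a small fixed $\delta>0$, large $t$ and $s\le\delta t$, Step 1 gives $q_s\le1/2$ and $|X_t-X_s|\asymp a(t)$. For such $s$ we have $w_{t,s}\ge ct^{-2}$. Hence
$$\rho_t^{1-\gamma}\int_0^tw_{t,s}\Phi(q_s)\,ds\ge\frac{c\,a(t)^{1-\gamma}}t>2|N_t|\qquad(t\ge t_1)\tag{15}$$
for some $t_1>t_0$, because $\alpha(1-\gamma)>\chi$.

Choose $K\ge1$ so large that (14) holds on $[t_0,t_1]$ and $K(\rho_{t_0}^{-\gamma}-\rho_{t_1}^{-\gamma})\ge1$. Suppose (14) first fails at a time $t>t_1$. Let $\Pi_t$ be the orthogonal projection onto $\theta_t^\perp$. For all $s\le t$,
$$|\Pi_tZ_s|\le K(\rho_s^{1-\gamma}-\rho_s\rho_t^{-\gamma})=K\rho_t^{1-\gamma}(q_s^{1-\gamma}-q_s).$$
For $s\ge t_0$, this follows by integrating (14) and using $|\Pi_tZ_s|\le\rho_s|\theta_s-\theta_t|$. For $s<t_0$, it follows from $|\Pi_tZ_s|\le\rho_s$ and the choice of $K$.

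Projecting (12) onto $\theta_t^\perp$ and onto $\theta_t$ gives
$$\rho_t|\theta_t'|\le K\rho_t^{1-\gamma}\int_0^tw_{t,s}(q_s^{1-\gamma}-q_s)\,ds+|N_t|,$$
$$\rho_t'\ge\rho_t\int_0^tw_{t,s}(1-q_s)\,ds-|N_t| .$$
Therefore, by (15),
$$K\gamma\rho_t^{-\gamma}\rho_t'-\rho_t|\theta_t'|\ge K\Big(\rho_t^{1-\gamma}\int_0^tw_{t,s}\Phi(q_s)\,ds-2|N_t|\Big)>0 .$$
This contradiction proves (14).

Integrating (14) shows that $\theta_t$ converges to a unit vector $\Theta$, with $|\theta_t-\Theta|\le K\rho_t^{-\gamma}$. Let $\Pi$ be the projection onto $\Theta^\perp$. Since $b=\rho'\theta+\rho\theta'$, we get $|\Pi b_t|\le2K\rho_t^{-\gamma}\rho_t'$. Taking $\gamma$ close to $1-\chi/\alpha$ gives
$$|\Pi b_t|=O(t^{\chi-1+\epsilon})\quad\text{for every }\epsilon>0.\tag{16}$$
As $\chi\ge1/2$, this also gives $|\Pi X_t|=O(t^{\chi+\epsilon})$.

### Step 4: the constant

Put $y_t=\Theta\cdot b_t/(\alpha v(t))$, $m=\liminf y_t$ and $M=\limsup y_t$. We know that $0<m\le M<\infty$ and that $b_t=\alpha v(t)(y_t\Theta+o(1))$. For fixed $u\in(0,1)$, integration gives
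$$X_t-X_{ut}=a(t)(1-u^\alpha)\big(\bar y_{t,u}\Theta+o(1)\big)\quad\text{with }\bar y_{t,u}\in[m,M].$$
By (H3),
$$\frac t{v(t)}\,\Theta\cdot f(X_t-X_{ut})=h(\Theta)\,\bar y_{t,u}^{-\beta}\,(1-u^\alpha)^{-\beta}+o(1).$$

The integral of the left side over $u\in(0,1)$ is $\alpha y_t$. Put $I=h(\Theta)c_0^{1+\beta}$. By (11) and dominated convergence, both $m$ and $M$ lie in the closed interval with endpoints $Im^{-\beta}$ and $IM^{-\beta}$. So $M/m\le(M/m)^{|\beta|}$, which forces $m=M=I^{1/(1+\beta)}$.

This is the limit claimed for $b_t$, and integration gives the limit for $X_t$. If $w$ is radial, the law of $X$ is invariant under the orthogonal group, by uniqueness for the equation. Hence $\Theta$ is uniform. ∎

## 6. Proof of Theorem 2

Here $h=1$ and $\varphi(r)=(1+r)^{-1-\beta}$, and $\|\nabla f(x)\|\le C\varphi(|x|)$. Let $x_t=c_0t^\alpha$. It satisfies
$$x_t'=\int_0^t(x_t-x_s)^{-\beta}ds,\qquad x_t-x_s\ge c_0t^{\alpha-1}(t-s).$$
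Put $z_t=\Theta\cdot Z_t$ and $\eta=z'-x'$. By Theorem 1, $\eta_t=o(t^{\alpha-1})$. Hence
$$\delta_t:=\sup_{s<t}\Big|\frac{z_t-z_s}{x_t-x_s}-1\Big|\le Ct^{1-\alpha}\sup_{r\le t}|\eta_r|\longrightarrow0 .$$

### The linearized equation

Define the positive operator
$$\mathcal Kg(t)=\beta\int_0^t(x_t-x_s)^{-1-\beta}\int_s^tg(r)\,dr\,ds=\int_0^1J(q)g(qt)\,dq,$$
where $J(q)=\beta c_0^{-1-\beta}\int_0^q(1-u^\alpha)^{-1-\beta}du$. For $\operatorname{Re}p>0$,
$$\mathcal Kt^{p-1}=\mu(p)t^{p-1},\qquad \mu(p)=\int_0^1J(q)q^{p-1}dq=\frac{D(p)}p-1 .$$
For $0<p<\alpha$ we have $1-u^p<1-u^\alpha$ on $(0,1)$. The definition of $c_0$ then gives
$$\mu(p)<\alpha\beta/p=(2-\alpha)/p.\tag{17}$$

**Lemma 7.** Let $p>0$ and $\mu(p)<1$. Let $g$ be locally bounded on $(0,\infty)$ and integrable near $0$. If $|g|\le(1+o(1))\mathcal K|g|+o(t^{p-1})$ as $t\to\infty$, then $g=o(t^{p-1})$.

*Proof.* For every fixed $t_0>0$,
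$$\mathcal K|g|(t)\le\mu(p)\,t^{p-1}\sup_{t_0\le r\le t}r^{1-p}|g(r)|+O(t^{-2}).$$
Taking running suprema shows that $t^{1-p}|g(t)|$ is bounded on $[1,\infty)$. Letting $t_0\to\infty$, its upper limit $l$ satisfies $l\le\mu(p)l$. So $l=0$. ∎

Write $X_t-X_s=(z_t-z_s)\Theta+E_{t,s}$, where $E_{t,s}=B_t-B_s+\Pi(Z_t-Z_s)$. By (16), for small $\epsilon>0$,
$$|E_{t,s}|\le|B_t-B_s|+C(t-s)t^{\chi-1+\epsilon}.\tag{18}$$
By (3), for large $t$ every point $y$ of the segment from $(z_t-z_s)\Theta$ to $X_t-X_s$ satisfies $1+|y|\ge cv(t)(t-s)$. Define
$$e_t=\int_0^t\Theta\cdot\big[f(X_t-X_s)-f((z_t-z_s)\Theta)\big]ds .$$
The mean value theorem, (13), (18) and the bound $\int_0^t\varphi(v(t)u)\,u\,du\le C$ give
$$|e_t|\le C\int_0^t\varphi\big(v(t)(t-s)\big)|E_{t,s}|\,ds\le t^{\chi-1+o(1)}.\tag{19}$$

For $r>0$ we have $\Theta\cdot f(r\Theta)=r^{-\beta}-j(r)$, where $j(r)=r^{-\beta}/(1+r^{1+\beta})$ is decreasing and integrable. Substituting $s=t-r/x_t'$ and using dominated convergence,
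$$\int_0^tj(z_t-z_s)\,ds=(\kappa+o(1))\,t^{1-\alpha}.$$
Moreover, uniformly in $s<t$,
$$(z_t-z_s)^{-\beta}-(x_t-x_s)^{-\beta}=-\beta(1+O(\delta_t))(x_t-x_s)^{-1-\beta}\int_s^t\eta_r\,dr .$$
Subtracting the equations for $z'$ and $x'$ therefore yields
$$\eta+\mathcal K\eta=O(\delta_t)\,\mathcal K|\eta|-(\kappa+o(1))\,t^{1-\alpha}+e_t.\tag{20}$$
The function $\eta^0_t=-(2-\alpha)c_1t^{1-\alpha}$ solves $\eta^0+\mathcal K\eta^0=-\kappa t^{1-\alpha}$.

### Proof of (a)

For $\beta>1/3$ we have $1<\alpha<3/2$, so $\chi<2-\alpha$ and $e_t=o(t^{1-\alpha})$. By (17) and (20), Lemma 7 applies to $g=\eta-\eta^0$ with $p=2-\alpha$. Integrating,
$$z_t=c_0t^\alpha-c_1t^{2-\alpha}+o(t^{2-\alpha}).$$
Since $X_t-z_t\Theta=O(t^{\chi+\epsilon})$, part (a) follows.

### Proof of (b)

Now $\alpha\ge3/2$ and $\chi=1/2$, and $\mu(1/2)<1$ by (17). Take $0<\epsilon<1/100$ so small that $\mu(\frac12\pm\epsilon)<1$.

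Lemma 7 with (19) and (20) gives $\eta_t=o(t^{-1/2+\epsilon})$. Hence $\delta_t=O(t^{-1/2})$, and the first term on the right of (20) is $o(t^{-1/2})$.

We next identify the main part of $e_t$. Put
$$\zeta_t=\beta\int_0^t(x_t-x_s)^{-1-\beta}(B_t-B_s)\,ds .$$
By (2) and (18), both $|B_t-B_s|$ and $|E_{t,s}|$ are at most $C(t-s)^{1/2-\epsilon}(1+t)^{2\epsilon}$. Also, for $0<\tau\le t$,
$$\int_{t-\tau}^t(x_t-x_s)^{-1-\beta}(t-s)^{1/2-\epsilon}ds\le Ct^{-1/2-\epsilon}(\tau/t)^{1/2-\beta-\epsilon}.\tag{21}$$
So the times $s\ge t-\sqrt t$ contribute $o(t^{-1/2})$ to both $e_t$ and $\zeta_t$.

For $s\le t-\sqrt t$ we have $x_t-x_s\ge c_0t$, and the segment considered above consists of points $(x_t-x_s)(\Theta+O(t^{-1/2}))$. At such points, direct differentiation gives
$$\nabla(\Theta\cdot f)=(x_t-x_s)^{-1-\beta}\big(-\beta\Theta+O(t^{-1/2})\big).$$
Since $\Theta\cdot E_{t,s}=\Theta\cdot(B_t-B_s)$, another use of (21) shows that
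$$e_t=-\Theta\cdot\zeta_t+o(t^{-1/2}).$$

By (21), $|\zeta_t|\le C(t^{-1/2-\epsilon}+t^{-1/2+\epsilon})$ for all $t>0$. The series $\xi=\sum_{n\ge0}(-\mathcal K)^n\zeta$ therefore converges, obeys a bound of the same form, and solves $\xi+\mathcal K\xi=\zeta$.

By (20), the function $g=\eta-\eta^0+\Theta\cdot\xi$ satisfies $g+\mathcal Kg=o(t^{-1/2})$. Lemma 7 gives $g=o(t^{-1/2})$. Integrating, almost surely
$$\Theta\cdot X_t=c_0t^\alpha-c_1t^{2-\alpha}+\Theta\cdot\Gamma_t+o(\sqrt t),\qquad \Gamma_t:=B_t-\int_0^t\xi_s\,ds.\tag{22}$$
Together with $|\Pi X_t|=O(t^{1/2+\epsilon})$, this proves the almost sure claim. We also have $|X_t|-\Theta\cdot X_t=O(t^{1+2\epsilon-\alpha})=o(1)$.

It remains to find the limit law of $\Theta\cdot\Gamma_t/\sqrt t$. By Minkowski's inequality, $\mathcal K$ has norm at most $\mu(1/2)<1$ on $L^2(0,1)$. The stochastic Fubini theorem gives $\zeta_t=t^{-1}\int_0^tJ(r/t)\,dB_r$. Applying it to each term of the series and using scaling,
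$$\Gamma_t=\int_0^tG(r/t)\,dB_r,\qquad G=(\mathrm{Id}+\mathcal K^*)^{-1}1\in L^2(0,1).$$
For $\operatorname{Re}p>1/2$,
$$\int_0^1G(u)u^{p-1}du=\int_0^1\frac{u^{p-1}}{1+\mu(p)}\,du=\frac1{D(p)},\qquad |D(p)|\ge(1-\mu(\tfrac12))|p| .$$
Apply Plancherel's theorem for the Mellin transform and let $\operatorname{Re}p\downarrow1/2$. This gives $\int_0^1G^2=\sigma^2\in(0,\infty)$. So $\Gamma_t/\sqrt t$ has law $\mathcal N(0,\sigma^2\mathrm{Id})$ for every $t>0$.

For fixed $n$, we have $t^{-1/2}\int_0^nG(r/t)\,dB_r\to0$ in $L^2$. Hence $\Gamma_t/\sqrt t$ is asymptotically independent of $\mathcal F_n$, and $\nu_n\cdot\Gamma_t/\sqrt t\Rightarrow\mathcal N(0,\sigma^2)$. Since $\nu_n\to\Theta$ almost surely and $\Gamma_t/\sqrt t$ is tight, the same holds with $\Theta$ in place of $\nu_n$. With (22), this proves (b). ∎

## 7. Proof of Theorem 3

By Theorem 4, $X$ is unbounded.

### Proof of (b)

For every $\beta_0\in(0,1)$ we have $w(x)\le C(1+|x|)^{-1-\beta_0}$. Lemma 5 gives $R_t^*=O(t^{2/(1+\beta_0)})$, and the upper bound follows.

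Suppose that $R_t^*=O(t^p)$ for some $0<p<1/\beta$. Then $T_r\ge cr^{1/p}$, so (7) gives $P_t\ge R_t^{1/p-\beta-o(1)}$ as $R_t\to\infty$. Lemma 6 with choice (I) gives $R_t/t\to\infty$. This contradicts $p<1$.

### Proof of (a)

Here $|f(x)|\le C/(1+|x|)$, and there is $r_1\ge1$ with $|f(x)|\ge c/|x|$ for $|x|\ge r_1$. The bound (7) is now too weak, so we collect contributions from many scales.

**Step 1: $P_t\ge c\sqrt{\log R_t}$ whenever $R_t$ is large and $R_t\ge R_t^*/2$.**

We treat $X_t=x>0$; the other case is the same. Put $y=x-r_1$ and $\lambda=\log y$, and let $T\le t$ be the first time $X$ hits $y$. On $[0,T]$ the path stays in $[-2x,y]$, and
$$P_t\ge cS,\qquad S:=\int_0^T\frac{ds}{1+y-X_s}.$$
We may assume $S\le\sqrt\lambda$. Then $T\le(1+3x)\sqrt\lambda\le y^2$. By (3),
$$|B_u-B_s|\le K\sqrt\lambda\,(1+u-s)\qquad(s\le u\le T),$$
with $K$ independent of $t$.

Let $m(r)$ be the time spent in $[y-r,y]$ before $T$, and fix $r\in[\sqrt y,y]$. Choose $n=\lfloor r/(2\lambda)\rfloor$ adjacent intervals $I_1,\dots,I_n$ of length $\lambda$ in $[y-r/2,y]$. While $X$ is in $I_j$ before time $T$, its drift is bounded in absolute value by
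$$G_j=C\int_0^T\frac{ds}{1+\operatorname{dist}(X_s,I_j)} .$$
If $z<y-r$, then $\operatorname{dist}(z,I_j)\ge(y-z)/2$. For every $z$,
$$\sum_j\frac1{1+\operatorname{dist}(z,I_j)}\le3+2\sum_{i\le n}\frac1{i\lambda}\le C.$$
Use the first bound when $X_s<y-r$ and the second otherwise. This gives
$$\frac1n\sum_jG_j\le C\Big(S+\frac{m(r)}n\Big)\le C\Big(\sqrt\lambda+\frac{\lambda m(r)}r\Big).$$

Before $T$, the path crosses each $I_j$ from left to right while staying inside it. The duration $\tau_j$ of such a crossing satisfies $\lambda\le G_j\tau_j+K\sqrt\lambda(1+\tau_j)$. For large $y$, therefore, $\tau_j\ge\lambda/(2(G_j+K\sqrt\lambda))$. By Jensen's inequality,
$$m(r)\ge\sum_j\tau_j\ge\frac{cr}{\sqrt\lambda+\lambda m(r)/r}.$$
This quadratic inequality implies $m(r)\ge cr/\sqrt\lambda$. Finally,
$$S=\int_0^\infty\frac{m(r)}{(1+r)^2}\,dr\ge\frac c{\sqrt\lambda}\int_{\sqrt y}^y\frac{dr}r\ge c'\sqrt\lambda .$$

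**Step 2: the constant.**

By Step 1, Lemma 6 applies with choice (II). So $|X_t|/t\to\infty$. Suppose $X_t\to+\infty$ and write $\ell=\ell_+$; the other case is the same.

For large $t$ we have $b_t\ge P_t/2\ge c\sqrt{\log t}$. Hence
$$Z_t-Z_s\ge c(t-s)\sqrt{\log t}\qquad(0\le s\le t).$$
Let $\tau=(\log t)^{1/4}$. By (3), $B_t-B_s=o(Z_t-Z_s)$ uniformly in $s\le t-\tau$. The times $s>t-\tau$ contribute $O(\tau)=o(b_t)$ to $b_t$. Thus
$$Z_t'=(\ell+o(1))\int_0^{t-\tau}\frac{ds}{Z_t-Z_s}.\tag{23}$$

Put $g(t)=t\sqrt{\log(t+e)}$. Both $g'(t)$ and $(g(t)-g(s))/(t-s)$ are equivalent to $\sqrt{\log t}$, uniformly in $0\le s<t$. Fix $p>0$.

If $Z-pg$ is unbounded above, it equals its running maximum at arbitrarily large times $t$. At those times $Z_t'\ge pg'(t)$, and $Z_t-Z_s\ge p(g(t)-g(s))$ for all $s\le t$. Inserting this in (23) gives $p\le\ell/p$.

If $Z-pg$ is unbounded below, the same argument at running minima gives $p\ge\ell/p$.

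So $Z-pg$ is bounded above for $p>\sqrt\ell$ and bounded below for $p<\sqrt\ell$. Hence $Z_t/g(t)\to\sqrt\ell$, and the same holds for $X_t$. For odd $f$, the two signs are equally likely because $X$ and $-X$ have the same law. ∎

## References

[1] F. Comets, M. V. Menshikov, S. Volkov and A. R. Wade, Random walk with barycentric self-interaction, *J. Stat. Phys.* 143 (2011); arXiv:1003.3121.

[2] R. T. Durrett and L. C. G. Rogers, Asymptotic behavior of Brownian polymers, *Probab. Theory Related Fields* 92 (1992), 337–349.

[3] I. Horváth, B. Tóth and B. Vető, Diffusive limit for self-repelling Brownian polymers in three and more dimensions, arXiv:0912.5174.

[4] T. Mountford and P. Tarrès, An asymptotic result for Brownian polymers, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008), 29–46.

[5] P. Tarrès, B. Tóth and B. Valkó, Diffusivity bounds for 1D Brownian polymers, *Ann. Probab.* 40 (2012), 695–713.
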